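\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\numberwithin{equation}{section}

\title[A short proof of the trace asymptotics]{A short proof of the semi-classical trace asymptotics for the magnetic Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the formula of Kachmar and Nasrallah for the sum of the eigenvalues of a planar magnetic Robin Laplacian below the first Landau level. The proof covers every boundary function in $L^3$, also at the critical scaling, where boundedness was previously assumed. It has three ingredients: a rough bound obtained from Bessel's inequality, bracketing with squares of fixed size in units of the magnetic length, and convexity with respect to the boundary function.
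\end{abstract}

\maketitle

\section{Introduction}

The effect of a Robin condition on sums of eigenvalues of the Laplacian is well understood. Two-term asymptotics are due to Frank and Geisinger \cite{FG}, and Frank and Larson \cite{FLar} treat Lipschitz domains and unbounded boundary functions. With a magnetic field, the formula for the eigenvalues below the first Landau level is the main theorem of Kachmar and Nasrallah \cite{KN}. This paper gives a short proof of that theorem and removes one of its hypotheses.

Throughout, $\Omega\subset\R^2$ is an interior or exterior domain whose boundary is compact, of class $C^3$, and has finitely many components. We fix $A\in C^2(\overline\Omega;\R^2)$ and put
\[
B=\curl A,\qquad b=\inf_{\overline\Omega}B .
\]
Given $h>0$, $\alpha\ge 1/2$ and a real function $\gamma\in L^3(\partial\Omega)$, let $\mathcal P_{h,\Omega}^{\alpha,\gamma}$ be the operator of the form
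\[
\int_\Omega|(-ih\nabla+A)u|^2\,dx+h^{1+\alpha}\int_{\partial\Omega}\gamma|u|^2\,ds,
\qquad u,\ (-ih\nabla+A)u\in L^2(\Omega).
\]
The trace map into $L^3(\partial\Omega)$ is compact, so this form is closed and semi-bounded, and $C_c^1(\overline\Omega)$ is a core. With $(x)_-=\max(-x,0)$, the energy and the number of eigenvalues below $\lambda h$ are
\[
E(\lambda;h,\gamma,\alpha)=\tr\big(\mathcal P_{h,\Omega}^{\alpha,\gamma}-\lambda h\big)_-,\qquad
N(\lambda;h,\gamma,\alpha)=\tr\mathbf 1_{(-\infty,\lambda h)}\big(\mathcal P_{h,\Omega}^{\alpha,\gamma}\big).
\]

For $\lambda<b$, the asymptotics of $N$ were found by Frank \cite{Fr} in the Neumann case, and by Kachmar \cite{Ka} for smooth $\gamma$ and constant $B$. Fournais and Kachmar \cite{FK} obtained the Neumann energy up to the threshold $\lambda=b$. For constant $B$ and $\gamma$, a much finer microlocal description of the spectrum away from the Landau levels is given in \cite{FLRV}.

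To our knowledge, the only earlier proof allowing a variable field, a rough $\gamma$ and $\lambda=b$ is the one in \cite{KN}. It controls the bulk by a Lieb--Thirring inequality for the Pauli operator, and the roughness of $\gamma$ by an operator-valued Lieb--Thirring inequality. It also uses an energy bound on a cylinder, boundary coherent states, and exponential estimates for the eigenfunctions and the first eigenvalue of a model operator. For $\alpha>1/2$ it takes the leading term from \cite{FK}. None of these results is an input here.

Our approach is as follows. We first localize with the pair $(1/\cosh,\tanh)$, for which the localization error is a multiple of the norm of the boundary piece. The bulk piece is then non-negative and can be dropped, even when $\lambda=b$ and $\Omega$ is unbounded. One pointwise inequality controls the boundary piece. This gives Proposition~\ref{prop:rough}, the only a priori estimate we need. Next, for a continuous boundary function, we compare with squares of side $Lh^{1/2}$. We let $h\to0$ before $L\to\infty$, so no error terms have to be balanced. Finally, the energy is convex in the boundary function, and the rough bound makes it locally Lipschitz in $L^3$, uniformly in $h$. This settles rough $\gamma$ and $\alpha>1/2$ together.

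Several devices are borrowed. The comparison with squares follows Colin de Verdi\`ere \cite{CdV} and Frank \cite{Fr}, and a sliding partition of unity is used in \cite{KN}. Splitting orthonormal functions into a part controlled by Bessel's inequality and a part controlled by the kinetic energy is the idea of Rumin \cite{Ru}. We choose the scale of the splitting pointwise, in the manner of Hedberg \cite{He}, and so obtain a bound of the type proved for surface potentials by Frank and Laptev \cite{FLap}. The first half of Lemma~\ref{lem:square} is the Berezin--Li--Yau argument \cite{LY}. The convexity step is a soft form of the practice of spending a fraction of the kinetic energy on a rough potential \cite{LSY,KN,FLar}.

For $c,\xi\in\R$, let $\mu_1(c,\xi)\le\mu_2(c,\xi)\le\cdots$ be the eigenvalues of $-\partial_t^2+(t-\xi)^2$ in $L^2(\R_+)$ with the condition $f'(0)=cf(0)$. The form of this operator is
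\begin{equation}\label{eq:dG}
\int_0^\infty\big(|f'|^2+(t-\xi)^2|f|^2\big)\,dt+c|f(0)|^2 .
\end{equation}

\begin{thm}\label{thm:main}
Assume that $b>0$, $\lambda\le b$ and $\gamma\in L^3(\partial\Omega)$.
\begin{itemize}
\item For $\alpha>1/2$,
\[
\lim_{h\to0_+}h^{-1/2}E(\lambda;h,\gamma,\alpha)=\frac1{2\pi}\int_{\partial\Omega}\int_\R B(x)^{3/2}\Big(\mu_1(0,\xi)-\frac\lambda{B(x)}\Big)_-d\xi\,ds(x).
\]
\item For $\alpha=1/2$,
\begin{multline*}
\lim_{h\to0_+}h^{-1/2}E(\lambda;h,\gamma,\alpha)\\
=\frac1{2\pi}\sum_{p=1}^\infty\int_{\partial\Omega}\int_\R B(x)^{3/2}\Big(\mu_p\big(B(x)^{-1/2}\gamma(x),\xi\big)-\frac\lambda{B(x)}\Big)_-d\xi\,ds(x).
\end{multline*}
\end{itemize}
Both limits are finite, and the terms with $p\ge2$ vanish.
\end{thm}

This is \cite[Theorem~1.1]{KN}, except that the second formula is proved there for $\gamma\in L^\infty$, the case $\gamma\in L^3$ being left open. The exponent $3$ cannot be lowered in that formula. Indeed, for $c<0$ the trial function $e^{ct}$ gives $\mu_1(c,\xi)\le-c^2+c^{-2}+2\xi^2$, so the right side is infinite when $\gamma_-\notin L^3$.

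As in \cite{FK,KN}, the number of eigenvalues follows by differentiating in $\lambda$.

\begin{cor}\label{cor:N}
In the setting of Theorem~\ref{thm:main}, let $\lambda<b$. Put $g=\gamma$ if $\alpha=1/2$, and $g=0$ if $\alpha>1/2$. Then
\[
\lim_{h\to0_+}h^{1/2}N(\lambda;h,\gamma,\alpha)=\frac1{2\pi}\iint_{\{B(x)\mu_1(B(x)^{-1/2}g(x),\xi)<\lambda\}}B(x)^{1/2}\,d\xi\,ds(x).
\]
\end{cor}

\section{Preliminaries}

\subsection{Variational principle}
If $q$ is a closed semi-bounded form with operator $H$, we write $\tr q_-=\tr H_-\in[0,\infty]$. By the min-max principle,
\begin{equation}\label{eq:var}
\tr q_-=\sup\Big(-\sum_jq(u_j)\Big),
\end{equation}
where $(u_j)$ runs over the finite, possibly empty, orthonormal families in a core of $q$.

A finite family $(v_j)$ has \emph{Bessel bound} $\kappa>0$ if $\sum_j|\langle v_j,f\rangle|^2\le\kappa\|f\|^2$ for all $f$. For example, an orthonormal family multiplied by a bounded function $\varphi$ has Bessel bound $\|\varphi\|_\infty^2$.

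\begin{lem}\label{lem:var}
If $(v_j)$ lies in the domain of $q$ and has Bessel bound $\kappa$, then $-\sum_jq(v_j)\le\kappa\tr q_-$.
\end{lem}

\begin{proof}
We may assume that $H_-$ is trace class, with eigenvalues $\epsilon_n$ and orthonormal eigenvectors $f_n$. Then $-q(v_j)\le\sum_n\epsilon_n|\langle v_j,f_n\rangle|^2$. Sum over $j$.
\end{proof}

\subsection{Rescaling}
Let $\Omega_h=h^{-1/2}\Omega$, $\Gamma_h=\partial\Omega_h$ and $t(x)=\dist(x,\Gamma_h)$. For real $g\in L^3(\partial\Omega)$, put
\[
A_h(x)=h^{-1/2}A(h^{1/2}x),\qquad B_h(x)=B(h^{1/2}x),\qquad g_h(x)=g(h^{1/2}x),
\]
so that $\curl A_h=B_h\ge\lambda$. With $D=-i\nabla+A_h$, define
\[
q(u)=\int_{\Omega_h}\big(|Du|^2-\lambda|u|^2\big)\,dx+\int_{\Gamma_h}g_h|u|^2\,ds,\qquad F_h(g)=h^{1/2}\tr q_- .
\]
A dilation gives
\begin{equation}\label{eq:scale}
h^{-1/2}E(\lambda;h,\gamma,\alpha)=F_h\big(h^{\alpha-1/2}\gamma\big).
\end{equation}

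There are $h_0\in(0,1)$ and $C$, depending only on $\Omega$, such that for $h<h_0$ and $R>0$:
\begin{itemize}
\item[(G1)] each point of $\overline{\Omega_h}$ lies on the rim of an open disc of radius $2$ contained in $\Omega_h$;
\item[(G2)] the part of $\Gamma_h$ inside any disc of radius $R$ has length at most $CR$;
\item[(G3)] the set $\{t<R\}$ has area at most $C(h^{-1/2}R+R^2)$.
\end{itemize}
Here (G1) follows from the interior disc condition, and (G2) is a scale-invariant property of compact $C^1$ curves. For (G3), cover $\Gamma_h$ by $C(1+h^{-1/2}/R)$ discs of radius $R$ and double them. From now on $h<h_0$.

\subsection{Removing the bulk}

\begin{lem}\label{lem:cos}
Let $\theta$ be a real Lipschitz function on $\overline{\Omega_h}$ that vanishes on $\Gamma_h$. For $u$ in the domain of $q$,
\[
q(u\cos\theta)\le q(u)+\int_{\Omega_h}|\nabla\theta|^2|u|^2\,dx .
\]
\end{lem}

\begin{proof}
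By density we may take $u\in C_c^1(\overline{\Omega_h})$. Expanding the squares gives the IMS formula
\[
q(u\cos\theta)+q(u\sin\theta)=q(u)+\int_{\Omega_h}|\nabla\theta|^2|u|^2\,dx .
\]
The function $w=u\sin\theta$ vanishes on $\Gamma_h$. An integration by parts therefore yields
\[
q(w)=\|(D_1-iD_2)w\|^2+\int_{\Omega_h}(B_h-\lambda)|w|^2\,dx\ge0 .\qedhere
\]
\end{proof}

\subsection{Rough energy bound}

\begin{prop}\label{prop:rough}
There is a constant $C$, depending only on $\Omega$ and $b$, such that
\begin{equation}\label{eq:rough}
\sum_j\int_{\{t<L\}}|u_j|^2\,dx\le\sum_jq(u_j)+Ch^{-1/2}\big(L+\|g\|_3^3\big)
\end{equation}
for all $g\in L^3(\partial\Omega)$, all $L\in[1,h^{-1/2}]$ and all finite orthonormal families $(u_j)$ in $C^1_c(\overline{\Omega_h})$. In particular,
\begin{equation}\label{eq:cubic}
0\le F_h(g)\le C\big(1+\|g\|_3^3\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: localization.} Take $\theta=\arctan\sinh(t/L)$. Then
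\[
\chi:=\cos\theta=\frac1{\cosh(t/L)},\qquad|\nabla\theta|\le\chi,\qquad|\nabla\log\chi|\le1 .
\]
Put $v_j=\chi u_j$, $\rho=\sum_j|v_j|^2$ and $\tau=\sum_j|Dv_j|^2$. Lemma~\ref{lem:cos} gives $\sum_jq(v_j)\le\sum_jq(u_j)+\int\rho\,dx$. Moreover, $3\chi^2\ge1$ on $\{t<L\}$. Let $m$ be the sum of the area measure on $\Omega_h$ and the arc-length measure on $\Gamma_h$. Set $V=b+4$ in $\Omega_h$ and $V=1+|g_h|$ on $\Gamma_h$. Since $\lambda\le b$, we obtain
\begin{equation}\label{eq:step1}
\sum_j\int_{\{t<L\}}|u_j|^2\,dx-\sum_jq(u_j)\le\int V\rho\,dm-\int_{\Omega_h}\tau\,dx .
\end{equation}

\emph{Step 2: a pointwise bound.} We claim that, for $x\in\overline{\Omega_h}$ and $0<r\le1$,
\begin{equation}\label{eq:point}
\rho(x)\le Cr^{-2}\chi(x)^2+CrT(x),\qquad
T(x):=\int_{\{y\in\Omega_h\,:\,|x-y|\le\min(1,2t(y))\}}\frac{\tau(y)}{|x-y|}\,dy .
\end{equation}
Let $x_0$ be the center of a disc given by (G1). Let $S_r$ be the open quarter disc with vertex $x$ and radius $r$ whose axis points to $x_0$. If $y\in S_1$ and $\ell=|x-y|$, then
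\[
|y-x_0|^2\le4-2\sqrt2\,\ell+\ell^2\le(2-\ell/2)^2 .
\]
Hence $y\in\Omega_h$ and $t(y)\ge\ell/2$. So $S_1$ is contained in the domain of integration defining $T(x)$.

On $S_1$, put $w_j=e^{i\varphi}v_j$, where $\varphi(y)$ is the line integral of $A_h$ along the segment from $x$ to $y$. Then $w_j(x)=v_j(x)$, and the radial derivative of $w_j$ has modulus at most $|Dv_j|$. By Cauchy--Schwarz, for almost every direction $\omega$ of the sector and all $\ell<r$,
\[
|v_j(x)-w_j(x+\ell\omega)|^2\le r\int_0^1|Dv_j(x+\ell'\omega)|^2\,d\ell' .
\]
Let $z_j$ be the mean of $w_j$ over $S_r$. Averaging the last inequality over $S_r$ in polar coordinates gives $\sum_j|v_j(x)-z_j|^2\le\frac2\pi rT(x)$. On the other hand, $z_j$ is the scalar product of $u_j$ with $|S_r|^{-1}\mathbf 1_{S_r}\chi e^{-i\varphi}$. By Bessel's inequality and $|\nabla\log\chi|\le1$,
\[
\sum_j|z_j|^2\le|S_r|^{-2}\int_{S_r}\chi^2\,dy\le Cr^{-2}\chi(x)^2 .
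\]
These two bounds prove \eqref{eq:point}.

\emph{Step 3: integration.} Fix $y\in\Omega_h$ and integrate $|x-y|^{-1}$ with respect to $dm(x)$ over $|x-y|\le\min(1,2t(y))$. The area part is at most $2\pi$. The boundary part is at most $C$ by (G2), because $|x-y|\ge t(y)$ for $x\in\Gamma_h$. Thus $\int T\,dm\le C\int\tau\,dx$. Now use \eqref{eq:point} with $r=\delta/V(x)$, where $0<\delta\le1$:
\[
\int V\rho\,dm\le C\delta^{-2}\int V^3\chi^2\,dm+C\delta\int_{\Omega_h}\tau\,dx .
\]
Fix $\delta$ so that $C\delta\le1$. The right side of \eqref{eq:step1} is then at most $C\int V^3\chi^2\,dm$. The boundary contributes at most $Ch^{-1/2}(1+\|g\|_3^3)$ to this integral. For the area part, (G3) and $L\le h^{-1/2}$ give
\[
\int_{\Omega_h}\chi^2\,dx\le\sum_{n\ge1}4e^{-2(n-1)}\,|\{t<nL\}|\le Ch^{-1/2}L .
\]
This proves \eqref{eq:rough}. Taking $L=1$ and using \eqref{eq:var}, we get \eqref{eq:cubic}.
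\end{proof}

\section{The model operators}

\subsection{The half-axis}
The first assertion below is known; see \cite[Section~2.1]{Fr} and \cite[Proposition~1.1]{FLRV}.

\begin{lem}\label{lem:mu}
We have $\mu_2(c,\xi)\ge1$ for all $c,\xi$. The function $\mu_1$ is continuous on $\R^2$ and concave in $c$.
\end{lem}

\begin{proof}
The span of the first two eigenfunctions contains a normalized $f$ with $f(0)=0$. Extended by zero, $f$ is a trial function for the harmonic oscillator on $\R$, whose lowest eigenvalue is $1$. Hence $\mu_2\ge1$. By \eqref{eq:dG}, the finite function $\mu_1(c,\xi)-\xi^2$ is an infimum of affine functions of $(c,\xi)$. It is therefore concave and continuous.
\end{proof}

Since $\lambda/B\le1$, the terms with $p\ge2$ in Theorem~\ref{thm:main} vanish. For $\beta\ge b$ and $c\in\R$, define
\[
\En(\beta,c)=\frac{\beta^{3/2}}{2\pi}\int_\R\Big(\mu_1(\beta^{-1/2}c,\xi)-\frac\lambda\beta\Big)_-d\xi,\qquad
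F(g)=\int_{\partial\Omega}\En\big(B(x),g(x)\big)\,ds(x),
\]
the value $+\infty$ being allowed for now. The two right sides in Theorem~\ref{thm:main} are $F(0)$ and $F(\gamma)$.

\subsection{The square}\label{sec:square}
On the half-plane $\R\times\R_+$, consider the form
\[
q^{\beta,c}(v)=\iint\big(|(-i\partial_s-\beta t)v|^2+|\partial_tv|^2-\lambda|v|^2\big)\,ds\,dt+c\int_\R|v(s,0)|^2\,ds .
\]
Because $\beta\ge\lambda$, Lemma~\ref{lem:cos} holds for $q^{\beta,c}$, with the same proof. Restrict $q^{\beta,c}$ to the functions of $H^1(\R\times\R_+)$ that vanish outside $(0,L)^2$. This is a form in $L^2((0,L)^2)$ with Dirichlet condition on three sides. Let $\En_L(\beta,c)$ be the trace of its negative part.

We use two cut-offs, here and in Section~\ref{sec:lb}. The first is $\theta_L=\frac\pi2\min(t/L,1)$. The second is a real function $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=1$. Note that $\|\psi\|_\infty$ can be taken arbitrarily close to $1$.

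\begin{lem}\label{lem:square}
We have $L^{-1}\En_L(\beta,c)\le\En(\beta,c)$, and $L^{-1}\En_L(\beta,c)\to\En(\beta,c)$ as $L\to\infty$.
\end{lem}

\begin{proof}
Let $\hat v$ be the unitary Fourier transform of $v$ in $s$. Then $q^{\beta,c}(v)=\int\mathfrak q_\xi(\hat v(\xi,\cdot))\,d\xi$, where
\[
\mathfrak q_\xi(f)=\int_0^\infty\big(|f'|^2+((\xi-\beta t)^2-\lambda)|f|^2\big)\,dt+c|f(0)|^2 .
\]
By scaling, $\mathfrak q_\xi$ has the eigenvalues $\beta\mu_p(\beta^{-1/2}c,\beta^{-1/2}\xi)-\lambda$. Only the first can be negative. Call it $\eta(\xi)$, and let $f_\xi$ be a normalized eigenfunction. Thus $\En(\beta,c)=\frac1{2\pi}\int\eta(\xi)_-\,d\xi$.

Let $(v_j)$ be a finite orthonormal family in the form domain of the square. Testing it against $(2\pi)^{-1/2}\mathbf 1_{(0,L)}(s)e^{i\xi s}f(t)$ shows that $(\hat v_j(\xi,\cdot))_j$ has Bessel bound $L/2\pi$. By Lemma~\ref{lem:var},
\[
-\sum_j\mathfrak q_\xi\big(\hat v_j(\xi,\cdot)\big)\le\frac L{2\pi}\,\eta(\xi)_- .
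\]
Integrating in $\xi$ gives $\En_L\le L\En$.

Conversely, the functions $L^{-1/2}e^{i\xi s}f_\xi(t)$ with $\xi\in\frac{2\pi}L\mathbb Z$ are orthonormal on $(0,L)\times\R_+$. Put $w_\xi=\psi(s/L)L^{-1/2}e^{i\xi s}f_\xi(t)$. Since $\psi$ is real, $q^{\beta,c}(w_\xi)=\eta(\xi)+L^{-2}\|\psi'\|_2^2$. By Lemma~\ref{lem:cos},
\[
q^{\beta,c}(w_\xi\cos\theta_L)\le\eta(\xi)+C_\psi L^{-2}.
\]
The functions $w_\xi\cos\theta_L$ lie in the form domain of the square and have Bessel bound $\|\psi\|_\infty^2$. Fix $K>0$ and apply Lemma~\ref{lem:var} to those with $|\xi|\le K$ and $\eta(\xi)<0$:
\[
\|\psi\|_\infty^2\,\frac{\En_L}L\ge\frac1L\sum_{\xi\in\frac{2\pi}L\mathbb Z,\ |\xi|\le K}\big(\eta(\xi)_--C_\psi L^{-2}\big)
\xrightarrow[L\to\infty]{}\frac1{2\pi}\int_{-K}^K\eta(\xi)_-\,d\xi .
\]
Let $K\to\infty$ and $\|\psi\|_\infty\to1$.
\end{proof}

\subsection{Boundary coordinates}
Fix $L\ge1$. For $\sigma\in\Gamma_h$, let $M(s)$ parametrize the component of $\Gamma_h$ through $\sigma$ by arc-length, with $M(0)=\sigma$ and $\Omega_h$ on the left. With $\nu$ the outward unit normal, put
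\[
\Phi_\sigma(s,t)=M(s)-t\nu(M(s)),\qquad U_\sigma=\Phi_\sigma\big((0,L)^2\big).
\]
For small $h$ these are $C^2$ coordinates on the cell $U_\sigma$, and $t$ is the distance to $\Gamma_h$. The metric is $J^2ds^2+dt^2$ with $J=1-tk(s)$, where $k=O(h^{1/2})$ is the curvature of $\Gamma_h$. Restrict $q$ to the functions vanishing outside $U_\sigma$, as a form in $L^2(U_\sigma)$. Let $\En_{h,L}(\sigma)$ be the trace of its negative part.

\begin{lem}\label{lem:cell}
Let $g$ be continuous and $L$ be fixed. As $h\to0$, uniformly in $\sigma\in\Gamma_h$,
\[
\En_{h,L}(\sigma)=\En_L\big(B_h(\sigma),g_h(\sigma)\big)+o(1).
\]
Moreover, $\En_L$ is a continuous function of $(\beta,c)$.
\end{lem}

\begin{proof}
The pair $(\beta,c)=(B_h(\sigma),g_h(\sigma))$ stays in a compact set. The pull-back $\widetilde A$ of the one-form $A_h$ by $\Phi_\sigma$ has curl $\widetilde B=J\,(B_h\circ\Phi_\sigma)$. With $\phi(s,t)=\int_0^s\widetilde A_1(s',0)\,ds'+\int_0^t\widetilde A_2(s,t')\,dt'$, we have
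\[
\widetilde A-\nabla\phi=(-a,0),\qquad a(s,t)=\int_0^t\widetilde B(s,t')\,dt' .
\]
The map $u\mapsto v=e^{i\phi}(u\circ\Phi_\sigma)$ is a bijection between the form domains of the cell and of the square. It gives $\|u\|^2=\iint|v|^2J\,ds\,dt$ and
\[
q(u)=\iint\big(J^{-2}|(-i\partial_s-a)v|^2+|\partial_tv|^2-\lambda|v|^2\big)J\,ds\,dt+\int_0^Lg_h(M(s))|v(s,0)|^2\,ds .
\]
As $h\to0$, the functions $J-1$, $a-\beta t$ and $g_h\circ M-c$ tend to zero, uniformly on the square and in $\sigma$. Recall that $\int|v(s,0)|^2ds\le2\|v\|\,\|\partial_tv\|$. It follows that
\[
|q(u)-q^{\beta,c}(v)|\le o(1)\|v\|_{H^1}^2,\qquad\|v\|_{H^1}^2\le C\big(q^{\beta,c}(v)+\Lambda\|v\|^2\big),
\]
with $C$ and $\Lambda$ independent of $h$ and $\sigma$. By min-max, the eigenvalues $\epsilon_n^h$ of the cell and $\epsilon_n$ of the square satisfy
\[
\epsilon_n^h+\Lambda=(1+o(1))(\epsilon_n+\Lambda),
\]
uniformly in $n$ and $\sigma$. The bound on $\|v\|_{H^1}$ also shows that $\epsilon_n\to\infty$ as $n\to\infty$, uniformly in $\sigma$. So only a bounded number of eigenvalues contribute to either trace, and the first assertion follows. The same comparison between $q^{\beta,c}$ and $q^{\beta',c'}$ gives the second.
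\end{proof}

\section{Lower bound}\label{sec:lb}

Let $g$ be continuous. We bound the normalized sum $-F_h(g)$ of the negative eigenvalues from below:
\begin{equation}\label{eq:lb}
\liminf_{h\to0}\big(-F_h(g)\big)\ge-F(g).
\end{equation}
Fix $L\ge1$ and $\psi$ as in Section~\ref{sec:square}, and let $h$ be small. In \eqref{eq:var} it suffices to consider families in $C_c^1(\overline{\Omega_h})$ with $\sum_jq(u_j)\le0$. For these, Proposition~\ref{prop:rough} gives
\begin{equation}\label{eq:mass}
\sum_j\int_{\{t<L\}}|u_j|^2\,dx\le C_g\,h^{-1/2}L .
\end{equation}

On the collar $\{t<L\}$, define $\psi_\sigma$ by $\psi_\sigma(\Phi_\sigma(s,t))=L^{-1/2}\psi(s/L)$ in $U_\sigma$, and by zero elsewhere. At each point of the collar,
\[
\int_{\Gamma_h}\psi_\sigma^2\,ds(\sigma)=1,\qquad\int_{\Gamma_h}|\nabla\psi_\sigma|^2\,ds(\sigma)\le C_\psi L^{-2}.
\]
The IMS formula for this partition, followed by Lemma~\ref{lem:cos}, yields
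\[
\int_{\Gamma_h}q(\psi_\sigma u_j\cos\theta_L)\,ds(\sigma)\le q(u_j)+C_\psi L^{-2}\int_{\{t<L\}}|u_j|^2\,dx .
\]
For each $\sigma$, the family $(\psi_\sigma u_j\cos\theta_L)_j$ lies in the form domain of the cell $U_\sigma$ and has Bessel bound $\|\psi\|_\infty^2/L$. We sum over $j$, apply Lemma~\ref{lem:var} and \eqref{eq:mass}, and take the supremum over $(u_j)$. The result is
\[
F_h(g)\le\|\psi\|_\infty^2\,h^{1/2}\int_{\Gamma_h}\frac{\En_{h,L}(\sigma)}L\,ds(\sigma)+\frac{C_{\psi,g}}L .
\]
Lemmas~\ref{lem:cell} and \ref{lem:square} now give $\limsup_{h\to0}F_h(g)\le\|\psi\|_\infty^2F(g)+C_{\psi,g}/L$. Letting $L\to\infty$ and then $\|\psi\|_\infty\to1$ proves \eqref{eq:lb}.

\section{Upper bound}

Again let $g$ be continuous. We show that
\begin{equation}\label{eq:ub}
\limsup_{h\to0}\big(-F_h(g)\big)\le-F(g).
\end{equation}
Fix $L\ge1$. Place disjoint cells $U_{\sigma_n}$ side by side along each component of $\Gamma_h$, until less than a length $L$ of it remains uncovered. The eigenfunctions of the cells with negative eigenvalues, extended by zero, form an orthonormal family in the domain of $q$. Hence
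\[
F_h(g)\ge h^{1/2}\sum_n\En_{h,L}(\sigma_n).
\]
By Lemma~\ref{lem:cell}, the right side is, up to $o(1)$, a Riemann sum of mesh $h^{1/2}L$ for the continuous function $L^{-1}\En_L(B,g)$ on $\partial\Omega$. Therefore
\[
\liminf_{h\to0}F_h(g)\ge\int_{\partial\Omega}L^{-1}\En_L\big(B(x),g(x)\big)\,ds(x).
\]
Let $L\to\infty$. Fatou's lemma and Lemma~\ref{lem:square} give \eqref{eq:ub}.

\section{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:lb} and \eqref{eq:ub}, $F_h(g)\to F(g)$ for continuous $g$. In particular, $F$ satisfies \eqref{eq:cubic} for such $g$. Every $g\in L^3(\partial\Omega)$ is a limit of continuous functions, in $L^3$ and almost everywhere. By the continuity of $\mu_1$ and Fatou's lemma in $(x,\xi)$, the functional $F$ satisfies \eqref{eq:cubic} on all of $L^3(\partial\Omega)$.

By \eqref{eq:var}, $F_h$ is a supremum of affine functions of $g$, hence convex. The functional $F$ is convex because $\mu_1$ is concave in $c$. Let $G$ be any of these functionals, and let $\|g\|_3,\|g'\|_3\le R$ with $d=\|g'-g\|_3>0$. Put $g''=g'+(g'-g)/d$. Then $\|g''\|_3\le R+1$ and $g'=(g+dg'')/(1+d)$. Convexity and \eqref{eq:cubic} give
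\[
G(g')-G(g)\le\frac d{1+d}\big(G(g'')-G(g)\big)\le C\big(1+(R+1)^3\big)\|g'-g\|_3 .
\]
So $F$ and the $F_h$ have a common Lipschitz constant on each ball of $L^3(\partial\Omega)$. Since $F_h\to F$ on a dense set, it follows that $F_h(g^{(h)})\to F(g)$ whenever $g^{(h)}\to g$ in $L^3$.

Take $g^{(h)}=h^{\alpha-1/2}\gamma$. This equals $\gamma$ if $\alpha=1/2$ and tends to $0$ if $\alpha>1/2$. In view of \eqref{eq:scale}, the theorem is proved.\qed

\section{Proof of Corollary~\ref{cor:N}}

The function $\lambda\mapsto h^{-1/2}E(\lambda;h,\gamma,\alpha)$ is convex on $(-\infty,b]$, with left derivative $h^{1/2}N(\lambda;h,\gamma,\alpha)$. By Theorem~\ref{thm:main}, it converges pointwise to the finite convex function
\[
\lambda\mapsto\frac1{2\pi}\int_{\partial\Omega}\int_\R B^{1/2}\big(B\mu_1(B^{-1/2}g,\xi)-\lambda\big)_-\,d\xi\,ds .
\]
For every $c$, the function $\mu_1(c,\cdot)$ is real analytic and tends to $+\infty$ at $-\infty$ \cite[Proposition~1.1]{FLRV}. Its level sets therefore have measure zero. Thus the limit is differentiable at every $\lambda<b$, and its derivative is the integral in Corollary~\ref{cor:N}. One-sided derivatives of pointwise convergent convex functions converge wherever the limit is differentiable, which proves the corollary.\qed

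\end{document}
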